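\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\thr}{th}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ldis}{ldis}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mtheorem}[thm]{Main Theorem}
\newtheorem{mainp}[thm]{Main Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Mld's, thresholds and flips without log twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkar and Shokurov derived four statements from the LMMP, the acc for minimal
log discrepancies and the boundedness of canonical Mori-Fano varieties in
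dimension $\le d$: the acc for $a$-lc thresholds in dimension $\le d$, the acc
for lc thresholds and termination for effective pairs in dimension $\le d+1$,
and existence of pl flips in dimension $\le d+2$. We give a short proof of
their theorem. Their log twists are replaced by a single run of the LMMP,
directed so that it cannot contract the divisors of smallest log discrepancy.
\end{abstract}

\tableofcontents

\section{Introduction}

Termination in the Log Minimal Model Program (LMMP) is tied to the ascending
chain condition (acc) for two invariants of singularities: minimal log
discrepancies (mld's) and thresholds. Birkar and Shokurov \cite{BS} showed how
to pass from the first invariant to the second while gaining one dimension.
Most of their work goes into a finiteness statement for the multiplicities of
pairs with $K+B\equiv 0$. In this paper we prove that statement with one run of
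the LMMP, and deduce their theorem from it. We first recall the notions and the
conjectures involved.

\begin{defn}
A \emph{Mori-Fano variety} is a projective $\Q$-factorial log canonical (lc)
variety $X$ with $\rho(X)=1$ and $-K_X$ ample. A \emph{$0$-pair} is a
projective lc pair $(X,B)$ with $K_X+B\equiv 0$.
\end{defn}

\begin{conj}[Weak BAB]\label{bab}
Mori-Fano varieties of dimension $d$ with canonical singularities form a
bounded family.
\end{conj}

\begin{conj}[ACC for mld's]\label{accmld}
If $\Gamma\subseteq[0,1]$ satisfies the descending chain condition (dcc), then
the acc holds for
\[
\mathcal M_d(\Gamma)=\{\mld(P,X,B)\mid (X,B)\text{ is lc},\ \dim X=d,\
P\in X,\ B\in\Gamma\}.
\]
\end{conj}

\begin{defn}\label{threshold}
Let $a\ge 0$ and let $M\ge 0$ be an $\R$-Cartier divisor on $X$. If
$\ldis(X,B)\ge a$, the \emph{$a$-lc threshold} of $M$ is
\[
\thr_a(M,X,B)=\sup\{t\ge 0\mid \ldis(X,B+tM)\ge a\}\in[0,+\infty].
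\]
Using $\mld(P,\cdot,\cdot)$ in place of $\ldis$ gives the $a$-lc threshold
\emph{at the point} $P$. For $a=0$ we speak of \emph{lc thresholds}.
\end{defn}

\begin{conj}[ACC for $a$-lc thresholds]\label{accth}
Fix $a\ge0$ and dcc sets $\Gamma\subseteq[0,1]$ and $S\subseteq[0,+\infty)$.
The $a$-lc thresholds, on a variety or at a point, with $\dim X=d$,
$B\in\Gamma$ and $M\in S$ satisfy the acc.
\end{conj}

\begin{mtheorem}[{\cite[Main Theorem 1.8]{BS}}]\label{main}
Assume the LMMP and Conjectures \ref{bab} and \ref{accmld} in dimension
$\le d$. Then:

{\rm (i)} ACC for $a$-lc thresholds holds in dimension $\le d$, for every
$a\ge0$;

{\rm (ii)} ACC for lc thresholds holds in dimension $\le d+1$;

{\rm (iii)} log flips terminate for effective lc pairs of dimension $\le d+1$;

{\rm (iv)} pl flips exist in dimension $\le d+2$.
\end{mtheorem}

The proof is completed in Section~5. As in \cite{BS}, low dimensions give
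unconditional results.

\begin{cor}
ACC holds for $a$-lc thresholds of surfaces and for lc thresholds of $3$-folds.
\end{cor}

\begin{proof}
For $d=2$ the LMMP and Conjecture \ref{bab} are classical, and Conjecture
\ref{accmld} is a theorem of Alexeev \cite{A} and Shokurov.
\end{proof}

The central point is \emph{weak finiteness} in dimension $n$: for any dcc set
$\Gamma$, only finitely many numbers occur as multiplicities of $n$-dimensional
$0$-pairs $(X,B)$ with $B\in\Gamma$. In \cite[Sections 3--4]{BS} one reduces to
a Mori-Fano variety and modifies it repeatedly by two-ray games, called log
twists. One must prove that the twists terminate uniformly and that infinitely
many multiplicities survive them. Then three kinds of final twist are excluded.
Nonklt pairs, and mld's tending to $0$, need separate arguments.

Here we extract at the outset the $N$ divisors of smallest log discrepancy, for
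a fixed large $N$. In a sequence of counterexamples, let $L$ be the divisor
which raises their multiplicities, and one strictly increasing multiplicity, to
the limits. We run the LMMP on $K+B-L$. The new observation (Main Proposition
\ref{survive}) is that it contracts none of the $N$ divisors. If it ends with a
fibration we use induction. Otherwise it ends with a Mori-Fano variety, and the
presence of the $N$ divisors forces that variety to be canonical. The argument
is the same for klt and nonklt pairs.

Several ingredients come from \cite{BS}: the passage to limit multiplicities,
the repeated enlargement of $\Gamma$ by mld's, and the comparison of the gap of
mld's below $1$ with the bound (F5) below. Proposition \ref{alc} is
\cite[Proposition 2.5]{BS}; our proof avoids their approximation property.
Proposition \ref{lct} is Shokurov's local-to-global argument
\cite{Sh}\cite[Section 18]{K}\cite[Section 5]{HMX}, which we give in full.
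Divisors of small log discrepancy are also studied, in connection with $a$-lc
thresholds, by Liu \cite{Liu}. We claim nothing new in the passage from (ii) to
(iii) and (iv): as in \cite{BS}, it rests on the theorems of Birkar and of
Hacon and M\textsuperscript{c}Kernan, stated in Section~5.

Statements (ii) and (iv) are now known unconditionally \cite{HMX}\cite{BCHM}.
The proof of (ii) in \cite{HMX} also passes through weak finiteness, which it
obtains from bounds on volumes, subadjunction, effective birationality and log
birational boundedness. Another route \cite{MP} starts from the full BAB
conjecture. We use neither the ACC theorems of \cite{HMX}, nor these tools, nor
any result of \cite{BS}. Our argument does use the hypotheses of the Main
Theorem, so it is not a new proof of the unconditional theorem of \cite{HMX}.

\subsection*{Notation and terminology}

Varieties are normal, over an algebraically closed field of characteristic
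zero. Divisors have real multiplicities, and points need not be closed. We
write $D\in\Gamma$ if the nonzero multiplicities of $D$ lie in $\Gamma$. The
LMMP is meant for lc pairs with real boundaries. A pair $(X/Z,B)$, with $X$
projective over $Z$, is \emph{effective} if $K_X+B\equiv M/Z$ for some
$M\ge0$. A \emph{pl flip} is a log flip of a $\Q$-factorial dlt pair $(X,B)$
whose extremal ray is negative on a component of $\lfloor B\rfloor$.

Prime divisors \emph{over} $X$ include those on $X$, and $a(E,X,B)$ denotes the
log discrepancy. Its infimum over all $E$ with centre $\overline{\{P\}}$ is
$\mld(P,X,B)$, and its infimum over all exceptional $E$ is $\ldis(X,B)$. We
have $\mld(P,X,B)\ge0$ exactly when $(X,B)$ is lc near $P$. For $\dim X\ge2$,
we have $\ldis(X,B)\ge0$ exactly when $(X,B)$ is lc. In these cases the infima
are attained; in particular $\ldis(X,B)$ is the mld at some point. On a curve
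$\ldis=+\infty$.

A set satisfies the dcc if and only if every sequence in it has a nondecreasing
subsequence. So finite unions, sums and products of dcc sets of nonnegative
numbers satisfy the dcc. The same holds for the set $\Gamma_+$ of all finite
sums of elements of such a set $\Gamma$, because a bounded sum has a bounded
number of nonzero terms.

We use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Crepant models.} A quasi-projective lc pair $(X,B)$ has a
projective crepant model $(Y,B_Y)\to(X,B)$ which is $\Q$-factorial and dlt, and
whose exceptional divisors have multiplicity $1$ in $B_Y$
\cite[Theorem 10.4]{F}. If $(X,B)$ is klt, any finite set of exceptional
divisors of log discrepancy $\le1$ is the set of exceptional divisors of a
projective birational morphism $Y\to X$ with $Y$ $\Q$-factorial and klt
\cite[Corollary 1.4.3]{BCHM}.

\item[(F2)] \emph{Negativity.} If $f$ is projective and birational, and $F$ is
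$f$-exceptional and $f$-nef, then $F\le0$. Along an LMMP log discrepancies do
not decrease, and that of a contracted divisor strictly increases
\cite[Lemmas 3.38, 3.39]{KM}.

\item[(F3)] \emph{Perturbation.} If $(Y,\Delta)$ is $\Q$-factorial dlt and
$D\ge0$ is supported in $\Delta-\lfloor\Delta\rfloor$, then
$(Y,\Delta+\ep D)$ is dlt for small $\ep>0$ \cite[Corollary 2.39]{KM}.

\item[(F4)] \emph{Adjunction.} Let $(Y,\Delta=T+\sum d_lD_l)$ be
$\Q$-factorial dlt, with $T$ and the $D_l$ distinct prime divisors and
$d_l>0$. Then $T$ is normal, $(K_Y+\Delta)|_T=K_T+\Delta_T$, and
$(T,\Delta_T)$ is lc. The multiplicity of $\Delta_T$ at a prime divisor $Q$ is
\[
1-\frac{1-\sum k_ld_l}{r},
\]
where $r\ge1$ and $k_l\ge0$ are integers, and $k_l>0$ if $Q\subset D_l$
\cite[Section 3]{Sh}\cite[Section 16]{K}.

\item[(F5)] \emph{Sum of multiplicities.} If $X$ is a Mori-Fano variety and
$(X,\sum b_kD_k)$ is lc with $-(K_X+\sum b_kD_k)$ nef, then
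$\sum b_k\le\dim X+1$ \cite[18.24]{K}. The case of real $b_k$ follows by
lowering them to rational numbers.
\end{itemize}

\section{Acc of thresholds}

\begin{prop}\label{lct}
Weak finiteness in dimension $\le n-1$ implies ACC for lc thresholds in
dimension $\le n$.
\end{prop}

\begin{proof}
An lc threshold, on a variety or at a point, is computed on a suitable affine
open subset. So suppose that the numbers
\[
t_i=\max\{t\mid (X_i,B_i+tM_i)\text{ is lc}\}
\]
are positive and strictly increasing, where $X_i$ is affine of dimension
$\le n$, $B_i\in\Gamma$ and $M_i\in S$. We may assume $0,1\in\Gamma$ and
$0\in S$. We claim that
\begin{equation}\label{relation}
u_i+t_iv_i=1-r_i(1-q_i)
\end{equation}
for some $u_i\in\Gamma_+$, $0<v_i\in S_+$, integers $r_i\ge1$, and numbers
$q_i$ in a finite subset of $[0,1]$. This gives a contradiction. Indeed, along
a subsequence $q_i$ is constant and $u_i,v_i,r_i$ are nondecreasing. Then the
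left side strictly increases and the right side does not increase.

To prove the claim, fix $i$ and drop it from the notation. Let
$f\colon(Y,\Delta)\to(X,B+tM)$ be a dlt model as in (F1). Write $f^*M=M_Y+F$,
where $M_Y$ is the birational transform and $F\ge0$ is exceptional. We have
$\Supp f^*M\subseteq\Supp\Delta$. By (F3) and the maximality of $t$, some
component of $f^*M$ lies in $\lfloor\Delta\rfloor$. If it is a component of
$M_Y$, then $b+tm=1$ with $b\in\Gamma$ and $0<m\in S$, which is
\eqref{relation} with $q=1$. So assume $F\ne0$.

Let $\eta$ be the generic point of a component of $f(\Supp F)$. Then
$\Supp F\cap\Supp M_Y$ has a point over $\eta$. Otherwise the two supports are
disjoint over a neighbourhood of $\eta$. There, a contracted curve $C$ inside
$\Supp F$ has $F\cdot C=-M_Y\cdot C=0$, and any other contracted curve has
$F\cdot C\ge0$. Thus $F$ is $f$-nef over this neighbourhood, contrary to (F2).

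Choose a component $T$ of $F$ which meets $\Supp M_Y$ over $\eta$. Then
$f(T)=\overline{\{\eta\}}$. As $Y$ is $\Q$-factorial, $T\cap\Supp M_Y$ has pure
codimension one in $T$. Hence it contains a prime divisor $Q$ of $T$ which
dominates $f(T)$. By (F4), the multiplicity $q$ of $Q$ in $\Delta_T$ satisfies
\eqref{relation} with $v>0$.

Let $G$ be a general fibre of the Stein factorization of $T\to f(T)$. Since
$K_Y+\Delta$ is a pullback from $X$, the pair $(G,\Delta_T|_G)$ is a $0$-pair.
It has dimension $\le n-1$, and $q$ is one of its multiplicities. By (F4), all
its multiplicities belong to the set
\[
\Big\{1-\frac{1-w}{r}\ \Big|\ r\in\mathbb Z_{>0},\ w\in\Omega_+,\ w\le1\Big\},
\qquad \Omega=\Gamma+\{t_1,t_2,\dots\}\cdot S.
\]
This set satisfies the dcc and is independent of $i$. So weak finiteness leaves
finitely many possibilities for $q$.
\end{proof}

\begin{prop}\label{alc}
In dimension $n$, ACC for mld's and ACC for lc thresholds together imply ACC
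for $a$-lc thresholds for every $a>0$.
\end{prop}

\begin{proof}
Suppose that $t_1<t_2<\cdots$ are the $a$-lc thresholds of $M_i\in S$ with
respect to $(X_i,B_i)$, $B_i\in\Gamma$. According to the kind of threshold, let
$\mu_i(s)$ be $\ldis(X_i,B_i+sM_i)$ or $\mld(P_i,X_i,B_i+sM_i)$. This is an
infimum of nonincreasing affine functions of $s$. Thus it is concave,
$\mu_i(t_i)\ge a$, and $\mu_i(s)<a$ for $s>t_i$.

Let $c_i\ge t_i$ be the corresponding lc threshold. After passing to a
subsequence, the $c_i$ are nonincreasing. Then $c_i\ge c_{i+1}\ge t_{i+1}$, so
$\mu_i(t_{i+1})\ge0$. Put $s_i=t_i+(t_{i+1}-t_i)/i$. By concavity,
\[
(1-1/i)\,a\le\mu_i(s_i)<a.
\]
The $s_i$ increase, so the multiplicities of all the $B_i+s_iM_i$ lie in one
dcc set. The pairs $(X_i,B_i+s_iM_i)$ are lc, after shrinking around $P_i$ in
the pointed case. Their mld's $\mu_i(s_i)$ accumulate to $a$ from below, a
contradiction.
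\end{proof}

\section{Leading divisors}

This section takes the place of the theory of log twists. For an lc pair
$(X,B)$ and a prime divisor $E$ over $X$, put $b(E)=1-a(E,X,B)$. The function
$b$ is the same on all crepant models of $(X,B)$.

\begin{defn}
Distinct prime divisors $D_1,\dots,D_N$ over $X$ form a \emph{leading sequence}
of $(X,B)$ if
\[
b(D_1)\ge\dots\ge b(D_N)\ge b(E)
\]
for every other prime divisor $E$ over $X$. We allow $b(D_j)=0$.
\end{defn}

\begin{lem}\label{extract}
Assume ACC for mld's in dimension $n\ge1$. For every dcc set
$\Gamma\subseteq[0,1]$ and integer $N\ge0$ there is a dcc set
$\Gamma_N\subseteq[0,1]$ with the following property. Every $n$-dimensional
projective lc pair $(X,B)$ with $B\in\Gamma$ has a projective crepant model
$(Y,B_Y)\to(X,B)$ such that $Y$ is $\Q$-factorial and klt, $B_Y\in\Gamma_N$,
and some leading sequence of length $N$ consists of divisors on $Y$.
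\end{lem}

\begin{proof}
The sets
\[
\Gamma_0=\Gamma\cup\{0,1\},\qquad
\Gamma_{N+1}=\Gamma_N\cup\{1-m\mid m\in\mathcal M_n(\Gamma_N),\ m\le1\}
\]
satisfy the dcc, by ACC for mld's. For $N=0$ take a dlt model.

Suppose that $Y$ and $D_1,\dots,D_N$ have been constructed. On the remaining
prime divisors of $Y$, the function $b$ takes finitely many values, one of
which is $0$. On the exceptional divisors over $Y$, if there are any, it has
the maximum $1-\ldis(Y,B_Y)$. So we can choose $D_{N+1}$ with maximal $b$ among
the divisors over $Y$ other than $D_1,\dots,D_N$. If it can be chosen on $Y$,
we are done.

Otherwise $b(D_{N+1})=1-\ldis(Y,B_Y)$ is positive and belongs to
$\Gamma_{N+1}$. For small $\gamma>0$ the pair $(Y,(1-\gamma)B_Y)$ is klt, and
$D_{N+1}$ has log discrepancy $<1$ with respect to it. By (F1) we can extract
$D_{N+1}$ and no other divisor. The resulting variety, with the crepant
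pullback of $B_Y$, is the required model.
\end{proof}

\begin{mainp}\label{survive}
Assume ACC for $a$-lc thresholds in dimension $n$, for all $a\ge0$. Let
$\Gamma\subseteq[0,1]$ be a dcc set and $R\subseteq[0,1]$ a finite set. Then
there is $\ep\in(0,1)$ with the following property. Suppose that

{\rm (1)} $(X,B)$ is a $\Q$-factorial $0$-pair of dimension $n$, with a leading
sequence $D_1,\dots,D_N$ of divisors on $X$;

{\rm (2)} $0\le L\le\ep B$ and $B+L\in\Gamma\cup R$; and

{\rm (3)} $\mult_{D_j}(B+L)\in R$ for $j=1,\dots,N$.

Then no $D_j$ is contracted by an LMMP on $K_X+B-L$.
\end{mainp}

\begin{proof}
Consider the $n$-dimensional thresholds $\thr_a(M,V,0)$ with $1-a\in R$ and
$M\in\Gamma\cup R$. They satisfy the acc because $R$ is finite. Choose $\ep$ so
that none of them lies in the interval $[1/(1+\ep),1)$.

Let $X\dashrightarrow X'$ be a finite sequence of steps of the LMMP, and let
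$B',L'$ be the birational transforms of $B,L$. The variety $X'$ is
$\Q$-factorial. Since $K_X+B\equiv0$, negativity on a common resolution shows
that $(X',B')$ is a $0$-pair with the same log discrepancies as $(X,B)$.

Suppose that some $D_j$ is contracted, and take the smallest such $j$. Put
$D=D_j$ and
\[
a=a(D,X,B+L)=1-\mult_D(B+L).
\]
Then $1-a\in R$. A divisor $E$ which is exceptional over $X'$ is none of
$D_1,\dots,D_{j-1}$. Hence $b(E)\le b(D)\le1-a$, that is,
\begin{equation}\label{lower}
\ldis(X',B')\ge a.
\end{equation}

Next, the function
\[
s\longmapsto a(D,X',B'+sL')-a(D,X,B+sL)
\]
is affine. It vanishes at $s=0$. It is positive at $s=-1$, by (F2), because $D$
is contracted. So it is negative at $s=1$:
\begin{equation}\label{upper}
a(D,X',B'+L')<a.
\end{equation}
Since $0\le(B'+L')/(1+\ep)\le B'$, inequalities \eqref{lower} and \eqref{upper}
give
\[
\frac1{1+\ep}\le\thr_a(B'+L',X',0)<1.
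\]
This contradicts the choice of $\ep$.
\end{proof}

\section{Weak finiteness}

\begin{prop}\label{finite}
In dimension $n\ge1$, assume the LMMP, Conjectures \ref{bab} and \ref{accmld},
and ACC for $a$-lc thresholds for all $a\ge0$. Then weak finiteness in
dimension $\le n-1$ implies weak finiteness in dimension $n$.
\end{prop}

\begin{proof}
Suppose that weak finiteness fails for a dcc set $\Gamma$. Then there are
$n$-dimensional $0$-pairs $(X_i,B_i)$ with $B_i\in\Gamma$, and components
$D_{i,0}$ of $B_i$ whose multiplicities strictly increase with $i$.

By ACC for mld's there is $\delta>0$ such that $\mathcal M_n(\{0\})$ does not
meet $(1-\delta,1)$. Fix an integer $N>(n+1)/\delta$. Note that $\delta$ and
$N$ depend only on $n$.

\medskip
Step 1. \emph{The divisors $L_i$.} Apply Lemma \ref{extract} and replace
$\Gamma$ by $\Gamma_N$. We may then assume that $X_i$ is $\Q$-factorial and
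carries a leading sequence $D_{i,1},\dots,D_{i,N}$. Put
$b_{i,j}=\mult_{D_{i,j}}B_i$ for $0\le j\le N$. Pass to a subsequence so that,
for each $j$, the sequence $b_{i,j}$ is constant or strictly increasing, and
the equality $D_{i,j}=D_{i,0}$ holds for all $i$ or for none. Define
\[
\beta_j=\lim_{i\to\infty}b_{i,j},\qquad R=\{\beta_0,\dots,\beta_N\},\qquad
L_i=\sum_j(\beta_j-b_{i,j})D_{i,j}.
\]
The sum is over $0\le j\le N$, with $j=0$ omitted if $D_{i,0}$ belongs to the
leading sequence.

Then $L_i$ is effective and nonzero, $B_i+L_i\in\Gamma\cup R$, and $D_{i,j}$
has multiplicity $\beta_j$ in $B_i+L_i$. The components of $L_i$ are the
$D_{i,j}$ for which $b_{i,j}$ is strictly increasing. For these $j$ we have
$\beta_j>0$, so $(\beta_j-b_{i,j})/b_{i,j}\to0$. After discarding finitely many
$i$, we get $L_i\le\ep B_i$, where $\ep$ is given by Main Proposition
\ref{survive} for $\Gamma$ and $R$.

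\medskip
Step 2. \emph{One run of the LMMP.} The pair $(X_i,B_i-L_i)$ is lc, and
$K_{X_i}+B_i-L_i\equiv-L_i$ is not pseudo-effective. So its LMMP ends with a
Mori fibre space $X_i'\to Z_i$. The transform $(X_i',B_i')$ is a $\Q$-factorial
$0$-pair, crepant to $(X_i,B_i)$, with $B_i'\in\Gamma$. By Main Proposition
\ref{survive}, all of $D_{i,1},\dots,D_{i,N}$ are divisors on $X_i'$.

The transform of $L_i$ is ample over $Z_i$, so one of its components dominates
$Z_i$. Let $q_i$ be the multiplicity of this component in $B_i'$. Along a
subsequence, $q_i=b_{i,j}$ for a fixed $j$. By the description of the
components of $L_i$, the sequence $q_i$ is then strictly increasing.

If $\dim Z_i>0$, a general fibre gives a $0$-pair of dimension $\le n-1$ with
multiplicities in $\Gamma$, one of which is $q_i$. By assumption this happens
for only finitely many $i$. So we may assume that each $Z_i$ is a point. Then
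$\rho(X_i')=1$ and $-K_{X_i'}\equiv B_i'\ne0$, so $X_i'$ is a Mori-Fano
variety.

\medskip
Step 3. \emph{Each $X_i'$ is canonical.} By (F5),
\[
Nb_{i,N}\le b_{i,1}+\dots+b_{i,N}\le n+1,
\]
and so $b_{i,N}<\delta$. A divisor $E$ which is exceptional over $X_i'$ is not
in the leading sequence. Therefore
\[
a(E,X_i',0)\ge a(E,X_i',B_i')\ge1-b_{i,N}>1-\delta.
\]
By the choice of $\delta$, this gives $\ldis(X_i',0)\ge1$.

\medskip
Step 4. \emph{Contradiction.} By Conjecture \ref{bab}, there are very ample
divisors $H_i$ on $X_i'$ with $H_i^n$ bounded. The curve $C_i$ cut out by $n-1$
general members of $|H_i|$ is smooth and lies in the smooth locus. Hence
$B_i'\cdot C_i=-K_{X_i'}\cdot C_i$ is a positive integer, which is at most
$(n-1)H_i^n+2$ by adjunction. We may assume that it equals a constant $c$.
Every component of $B_i'$ has positive integral degree on $C_i$, so
$c-q_i\in\Gamma_+$. But $c-q_i$ strictly decreases, and $\Gamma_+$ satisfies
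the dcc.
\end{proof}

\section{Proof of Main Theorem}

The following known results are used only for (iii) and (iv).

\begin{thm}\label{known}
{\rm (a)} The LMMP in dimension $n-1$ implies existence of flips for
$\Q$-factorial klt pairs of dimension $n$ {\rm\cite[Theorem 1.1]{HM}}.

{\rm (b)} The LMMP in dimension $\le n-1$ and ACC for lc thresholds in
dimension $n$ imply termination of log flips for effective lc pairs of
dimension $n$ {\rm\cite{B}}.

{\rm (c)} A klt pair $(X/Z,B)$ with $B$ big$/Z$ and $K_X+B$
pseudo-effective$/Z$ is effective {\rm\cite[Theorem 1.5]{BP}}.

{\rm (d)} If every $n$-dimensional pair as in {\rm (c)} has a log minimal
model, then pl flips exist in dimension $n+1$ {\rm(}Hacon and
M\textsuperscript{c}Kernan; see {\rm\cite[Theorem 2.9]{BP})}.
\end{thm}

In (c) and (d) the base $Z$ is quasi-projective. Statement (b) combines
\cite[Theorem 1.2, Remark 1.7]{B} with (a), and is the form used in \cite{BS}.
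In \cite{B} effectivity is written as $K_X+B\sim_{\R}M/Z$ with $M\ge0$. The
proof there only uses that $M$ is negative on each flipping contraction and
positive on the flipped one, so it applies unchanged to $K_X+B\equiv M/Z$.

\begin{proof}[Proof of Main Theorem \ref{main}]
(i) and (ii). Weak finiteness is trivial in dimension $0$. Let $1\le n\le d$,
and assume it in dimension $\le n-1$. Proposition \ref{lct} gives ACC for lc
thresholds in dimension $n$. Proposition \ref{alc} extends this to $a$-lc
thresholds for all $a\ge0$. Proposition \ref{finite} then gives weak finiteness
in dimension $n$. By induction we obtain (i), together with weak finiteness in
dimension $\le d$. One more application of Proposition \ref{lct} proves (ii).

(iii). Apply (ii) and Theorem \ref{known}(b).

(iv). Let $(X/Z,B)$ be a pair of dimension $\le d+1$ as in Theorem
\ref{known}(c). It is effective. Pass to a small $\Q$-factorialization by (F1)
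and run the LMMP over $Z$. The flips exist by Theorem \ref{known}(a). Each step
preserves effectivity, so by (iii) the program terminates, and it ends with a
log minimal model. Now Theorem \ref{known}(d) gives pl flips in dimension
$\le d+2$.
\end{proof}

\end{document}
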